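\documentclass[nohyper,11pt,letterpaper]{JHEP3}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}

\title{Energy extraction from a rotating black hole by a domain wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the energy which a Nambu-Goto domain wall exchanges with a
rotating black hole. We first find the horizon flux for a brane of any shape
and dimension. It shows that an axially symmetric wall can never extract
energy. We then solve the scattering problem for small ripples of arbitrary
shape on a wall in the equatorial plane, for every spin $0<a<M$. The absorbed
fraction of the energy is given exactly by the limiting adiabatic invariant of
an auxiliary particle moving in one dimension. Slowly co-rotating ripples
extract energy. The gain is always below $100\%$ and falls exponentially with
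the azimuthal number. For a nearly extremal black hole it exceeds $15\%$, about
forty times the largest gain of a scalar field. We also prove that the wall has
no unstable modes at any sub-extremal spin.}

\begin{document}

\section{Introduction}

Domain walls form whenever a discrete symmetry is broken in the early universe
\cite{ViSh}. A black hole which meets a wall can remain attached to it, and the
two then exchange energy. The same system appears in models with large extra
dimensions \cite{ADD}, where the wall is our own universe. In both cases one
would like to know how much energy crosses the horizon, and in which direction.

Stojkovic \cite{St} calculated this flux for several symmetric configurations.
For an axially symmetric wall in the Kerr background he expressed it as an
integral over the position of the wall on the horizon, and observed that
rotation reduces the accretion. The position itself was not determined from the
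equations of motion. It was therefore left open whether a wall can actually
draw energy from the black hole, how much it can draw, and whether such a
process makes it unstable.

In section \ref{sec:gen} we remove the symmetry assumptions and obtain the flux
for an arbitrary brane, at any amplitude. In section \ref{sec:wall} we turn to
the dynamics of a wall close to the equatorial plane of a black hole with mass
$M$, rotational parameter $a$, angular velocity $\Omega$ and temperature $T_H$.
Our main result, derived in section \ref{sec:exact}, is that a ripple with
frequency $\omega$ and azimuthal number $m$ gives to the black hole the fraction
\be \label{main}
\cA_m(\omega)=\frac{e^{(\omega-m\Omega)/T_H}-1}
{e^{(\omega-m\Omega)/T_H}+e^{2\pi I}}
\ee
of its energy. Here $I\geq 0$ is the limit (\ref{I}) along one trajectory of
the explicit mechanical system (\ref{flow}). No expansion in the spin or in the
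frequency is involved. For $0<\omega<m\Omega$ the fraction is negative. In
section \ref{sec:bound} we show that the gain $Z=-\cA_m$ then obeys
\be \label{bound}
0<Z<\exp\left[-\frac{\pi (m-1)^2}{8m}\right] .
\ee
In section \ref{sec:ext} we evaluate the gain near extremality, where for $m=1$
it lies between $15.5\%$ and $16.3\%$. In section \ref{sec:stab} we prove that
there are no growing modes for $0\leq a<M$.

Walls attached to black holes have been studied from several sides. Static
walls in the Schwarzschild background were found in \cite{CFL}. The equatorial
wall was shown in \cite{HII} to have no unstable modes in that background, while
an instability was found for charged black holes. Collisions were simulated in
\cite{FT,FM}. The torque exerted by a tilted stationary wall was calculated in
\cite{FFS} to first order in $a$. Energy extraction is known for strings, which
may rotate rigidly \cite{KIT}, coil around the horizon \cite{YT}, or carry waves
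that are amplified. The last effect was calculated in \cite{XLGV} for slow
rotation and low frequency. We know of no corresponding result for walls, and of
no stability proof for a wall attached to a rotating black hole.

Our methods have precedents for fields propagating in the full space-time. Mode
stability of such fields was proved in \cite{Wh}; see \cite{Hi,HIZ} for recent
work on the Kerr-de Sitter case. These theorems do not cover the wall, whose
radial equation has an additional singular point and a different fall-off.
Black hole scattering was related to monodromy in \cite{CLMR}, to the
isomonodromic flow of the fifth Painlev\'e equation \cite{JM} in \cite{CN}, and
to conformal blocks in \cite{BILT}. The relation between monodromy data and the
large-time behavior of that flow is known \cite{AK}. We borrow the idea of the
flow from these works and derive directly what we need. The point here is that
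the wall selects a real trajectory of positive energy, along which one can prove
inequalities.

We set $G=c=1$ and neglect the gravitational field of the wall.

\section{Arbitrary brane and stationary black hole}
\label{sec:gen}

We consider a smooth timelike Nambu-Goto brane with tension $\sigma$, in any
dimension and codimension. It crosses a Killing horizon generated by the future
directed vector
\be
\chi=\xi_{(u)}+\sum_i\Omega_i\,\xi_{(i)} ,
\ee
where $\xi_{(u)}$ generates time translations and $\xi_{(i)}$ rotations. Let
$\Sigma$ be the intersection of the world-volume with the horizon. We split
vectors into parts tangent ($\parallel$) and normal ($\perp$) to the brane.

The momentum-energy tensor on the brane is $-\sigma\gamma^{ab}$, where
$\gamma_{ab}$ is the induced metric. A Killing vector $\xi$ thus gives the
conserved current $\sigma\xi^\parallel$. For $\xi=\xi_{(u)}$ its charge is the
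energy, and for $\xi=\xi_{(i)}$ it is minus the angular momentum. These vectors
are tangent to the horizon, so $\xi\cdot\chi=0$ and $\chi\cdot\chi=0$ give
\be
\xi^\parallel\cdot\chi^\parallel=-\xi^\perp\cdot\chi^\perp ,\qquad
\chi^\parallel\cdot\chi^\parallel=-|\chi^\perp|^2 .
\ee
The vector $\chi^\parallel$ is orthogonal to $\Sigma$. Where $\chi^\perp=0$, the
current is tangent to $\Sigma$ and nothing crosses it. Elsewhere $\Sigma$ is
spacelike, with future unit normal $\chi^\parallel/|\chi^\perp|$ inside the
brane. The charge received by the black hole is therefore
\be \label{gen}
\Delta Q[\xi]=\sigma\int_\Sigma
\frac{\xi^\perp\cdot\chi^\perp}{|\chi^\perp|}\,dA ,
\ee
where $dA$ is the induced volume element. In particular,
\be \label{second}
\Delta E-\sum_i\Omega_i\Delta J_i=\sigma\int_\Sigma|\chi^\perp|\,dA\geq0 .
\ee
Equality requires $\chi$ to be tangent to the brane, which is the equilibrium
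condition of \cite{FFS}. Eq.~(\ref{gen}) covers all the walls, branes and
strings considered in \cite{St}.

Let us apply it to the Kerr metric in ingoing coordinates $(u,r,\theta,\phi)$.
The inverse metric is
\be \label{kerr}
\rho^2g^{-1}=\Delta\,\partial_r^2
+2\left[(r^2+a^2)\partial_u+a\partial_\phi\right]\partial_r+\partial_\theta^2
+\left(a\sin\theta\,\partial_u+\frac{\partial_\phi}{\sin\theta}\right)^2 ,
\ee
with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. We use
\be
h=\sqrt{M^2-a^2},\qquad r_\pm=M\pm h,\qquad \Omega=\frac{a}{2Mr_+},\qquad
T_H=\frac{h}{4\pi Mr_+} .
\ee
For a wall $\theta=\Theta(u,r,\phi)$, the unit normal at the horizon is
$\rho\,d(\theta-\Theta)/\sqrt{\cal N}$, where
\be
{\cal N}=1+\left(a\sin\Theta\,\Theta_u+\frac{\Theta_\phi}{\sin\Theta}\right)^2
+4Mr_+\Theta_r\left(\Theta_u+\Omega\Theta_\phi\right) .
\ee
The area form of the horizon is
$2Mr_+\sin\theta\,d\theta\wedge(d\phi-\Omega du)$, so that
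$dA=2Mr_+\sin\Theta\,|\Theta_u+\Omega\Theta_\phi|\,du\,d\phi$. Thus
\be \label{Ekerr}
\Delta E=2Mr_+\sigma\int\frac{\rho\sin\Theta\;
\Theta_u\left(\Theta_u+\Omega\Theta_\phi\right)}{\sqrt{\cal N}}\,du\,d\phi .
\ee
To get $\Delta J$ one replaces the first factor $\Theta_u$ by $-\Theta_\phi$.

For $\Theta_\phi=0$ we recover the Kerr formula of \cite{St}, whose integrand is
never negative. An axially symmetric wall cannot extract energy, however fast
the black hole rotates. Extraction is due to the term
$\Omega\Theta_u\Theta_\phi$. To find out whether this term can dominate we need
the equation of motion.

\section{Equatorial wall and rotating black hole}
\label{sec:wall}

The plane $\theta=\pi/2$ is totally geodesic, and hence solves the Nambu-Goto
equation. Since the background is a vacuum solution, a small normal displacement
$\psi=r(\Theta-\pi/2)$ obeys the massless wave equation in the induced
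$(2+1)$-dimensional metric \cite{GV}. From (\ref{kerr}), with
$\sqrt{-\gamma}=r$, this equation is
\be \label{wave}
r\,\partial_r\left[\frac{\Delta\psi_r+(r^2+a^2)\psi_u+a\psi_\phi}{r}\right]
+\left[(r^2+a^2)\partial_u+a\partial_\phi\right]\psi_r
+(a\partial_u+\partial_\phi)^2\psi=0 .
\ee
From now on we work to leading order in the amplitude. Eq.~(\ref{Ekerr}) becomes
\be \label{Elin}
\Delta E=2M\sigma\int_{r=r_+}\psi_u\left(\psi_u+\Omega\psi_\phi\right)du\,d\phi .
\ee

We separate variables by
$\psi=R(r)\exp(-i\omega u+im\phi+i\int K dr/\Delta)$, where
\be
K=\omega(r^2+a^2)-am,\qquad \lambda=m-a\omega .
\ee
The radial equation is
\be \label{rad}
\frac{\Delta}{r}\left(\frac{\Delta}{r}R'\right)'+QR=0,\qquad
Q=\frac{K^2-\lambda^2\Delta}{r^2}
=\omega^2(r^2+a^2)-m^2+\frac{2M\lambda^2}{r} .
\ee
It is convenient to define
\be
\epsilon=2M\omega,\qquad
\alpha=\frac{K(r_+)}{2h}=\frac{\omega-m\Omega}{4\pi T_H} ,
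\ee
so that $K(r_-)/2h=\alpha-\epsilon$. The solution regular on the future horizon
and the outgoing solution are
\be
R_H=(r-r_+)^{-i\alpha}\left[1+O(r-r_+)\right],\qquad
R_\infty\simeq r^{-1/2+i\epsilon}e^{i\omega r} .
\ee
The first bracket is analytic at $r_+$. The second formula holds in closed
subsectors of $-\pi<\arg(\omega r)<2\pi$ \cite{Ol}.

For $\omega>0$ we write $R_H=c_{\rm in}\bar R_\infty+c_{\rm out}R_\infty$.
Conservation of $(\Delta/r)\,{\rm Im}(\bar RR')$ gives
\be \label{wr}
\omega\left(|c_{\rm in}|^2-|c_{\rm out}|^2\right)=2M(\omega-m\Omega) .
\ee
If $\omega\geq m\Omega$, this implies $c_{\rm in}\neq0$. For the other
frequencies the same fact is proved in the next section. We define
$\cA_m=1-|c_{\rm out}/c_{\rm in}|^2$.

Consider an incoming ripple $f(u,\phi)/\sqrt r$, where
\be
f={\rm Re}\sum_m\int_0^\infty f_m(\omega)\,e^{-i\omega u+im\phi}\,d\omega .
\ee
It is enough to take finitely many smooth $f_m$ of compact support, since such
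profiles are dense in the energy norm. The corresponding solution is a
superposition of the modes $R_H/c_{\rm in}$. The incoming energy is
$E_{\rm in}=\sigma\int f_u^2\,du\,d\phi$. Parseval's identity, together with
(\ref{Elin}) and (\ref{wr}), gives
\be \label{packet}
E_{\rm in}=2\pi^2\sigma\sum_m\int_0^\infty\omega^2|f_m|^2d\omega,\qquad
\Delta E=2\pi^2\sigma\sum_m\int_0^\infty\cA_m\,\omega^2|f_m|^2d\omega .
\ee
The energy flux is thus determined by $\cA_m$.

Eq.~(\ref{wave}) also has the stationary solution
$\psi=\vartheta\,{\rm Re}\left[(r+ia)e^{i\phi}\right]$, as one checks by
substitution. It describes a wall tilted by a small angle $\vartheta$. No energy
crosses the horizon, but $J=Ma$ changes at the rate
\be
\frac{dJ}{du}=-2M\sigma\Omega\oint\psi_\phi^2\,d\phi
=-2\pi\sigma\vartheta^2J .
\ee
Thus for small tilt the torque found in \cite{FFS} to first order in $a$ holds
for every spin.

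\section{Black hole with arbitrary spin}
\label{sec:exact}

We now calculate $\cA_m$ for $0<a<M$ and $\omega>0$. We embed (\ref{rad}) in a
family of equations which all have the same $\cA_m$, and follow the family to a
limit where it can be solved. We assume $K(r_-)\neq0$. This omits at most one
frequency for each $m$. It lies above $m\Omega$, and $\cA_m$ is fixed there by
continuity.

We introduce a parameter $w\geq\omega$. In this section and the next,
\be
K(r)=w\Delta(r)+\epsilon r-am .
\ee
This agrees with the previous $K$ at $w=\omega$, and $K(r_\pm)$ do not depend on
$w$. A dot denotes $w\,\partial/\partial w$. Let $q,P,\Lambda$ solve
\be \label{flow}
\dot q=2P,\qquad \dot P=\Lambda\Delta'(q)-2K(q)K'(q),\qquad
\dot\Lambda=2wK(q) ,
\ee
with
\be \label{init}
q=0,\qquad P=0,\qquad \Lambda=\lambda^2\qquad\mbox{at } w=\omega .
\ee
The quantity $P^2+K(q)^2-\Lambda\Delta(q)$ is conserved and initially zero, so
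\be \label{energy}
\Lambda=\frac{P^2+K(q)^2}{\Delta(q)} .
\ee
We can think of $q$ as the position of a particle and of $\Lambda$ as its
energy. The particle starts at $q=0<r_-$. By (\ref{energy}) it cannot reach
$r_-$, and therefore $\Lambda\geq0$.

Let us first find the behavior of the particle at large $w$. Put $s=M-q>h$, so
that $\Delta(q)=s^2-h^2$. With $K$ and $\Delta$ evaluated at $q$, we have
$\dot s=-2P$ and $\dot P=-2s\Lambda+2K(2ws-\epsilon)$. It follows that
\be \label{F}
F=\frac1w\left(\Lambda-\frac{P}{2s}\right)\qquad\mbox{obeys}\qquad
\frac{dF}{dw}=\frac1{w^2}\left(\frac{\epsilon K}{s}+\frac{P}{2s}
-\frac{P^2}{s^2}\right) .
\ee
Eq.~(\ref{energy}) gives $|K|,|P|\leq s\sqrt\Lambda$. Hence
$dF/dw\leq(\epsilon+\frac12)\sqrt\Lambda/w^2$ and
$\sqrt\Lambda\leq\sqrt{w\max(F,0)}+\frac12$. Since $w^{-3/2}$ is integrable, $F$
is bounded above and $\Lambda=O(w)$. Next,
\be
w\Delta=K-\epsilon q+am\leq\sqrt{\Lambda\Delta}+\epsilon(\sqrt\Delta+h)+|am| ,
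\ee
which implies $w\Delta=O(1)$. Then $P$ and $K$ are bounded by (\ref{energy}).
The solution therefore exists for all $w\geq\omega$, with $q\to r_-$ and
$dF/dw=O(w^{-2})$. We conclude that the limit
\be \label{I}
I=\lim_{w\to\infty}\frac{\Lambda}{4hw}\geq0
\ee
exists, and is approached with an error $O(1/w)$.

To each point of the trajectory we associate the linear system
\be \label{sys}
\Delta Y'={\sf L}Y,\qquad
{\sf L}=\begin{pmatrix}P&r-q\\-C&-P\end{pmatrix},\qquad
C(r)=\frac{K(r)^2-\Lambda\Delta(r)+P^2}{r-q} .
\ee
By (\ref{energy}), $C$ is a cubic polynomial. The first component $R$ of $Y$
satisfies
\be \label{radw}
R''+\left(\frac{\Delta'}{\Delta}-\frac1{r-q}\right)R'
+\left[\frac{K^2-\Lambda\Delta}{\Delta^2}+\frac{P}{\Delta(r-q)}\right]R=0 .
\ee
At $w=\omega$ this is (\ref{rad}). For every $w$ there is a solution $Y_H$ of
the form $(r-r_+)^{-i\alpha}$ times an analytic vector, and a solution
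$Y_\infty$ with $R\simeq r^{-1/2+i\epsilon}e^{iwr}$. Both are unique up to a
factor, and
\be \label{ratio}
\left|\frac{c_{\rm out}}{c_{\rm in}}\right|
=\left|\frac{\det(Y_H,\bar Y_\infty)}{\det(Y_H,Y_\infty)}\right| .
\ee

We claim that this ratio does not depend on $w$. Consider the equation
\be \label{def}
\dot Y={\sf N}Y,\qquad
{\sf N}=\begin{pmatrix}0&1\\-G&0\end{pmatrix},\qquad
G(r)=\frac{C(r)-C(q)}{r-q} .
\ee
It is compatible with (\ref{sys}) if
$\dot{\sf L}=\Delta{\sf N}'+[{\sf N},{\sf L}]$, that is, if
\be
\dot q=2P,\qquad\dot P=-C(q),\qquad\dot C=\Delta G'+2PG .
\ee
The first two conditions are contained in (\ref{flow}). For the third,
differentiation of $(r-q)C$ gives
$(r-q)(\dot C-2PG)=2w\Delta[K(r)-K(q)]$. The two leading coefficients of the
quadratic polynomial $G$ give $(r-q)G'=2w[K(r)-K(q)]$, as required.

Eq.~(\ref{def}) thus transports solutions of (\ref{sys}) into solutions. The
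transport matrix is entire in $r$, so $Y_H$ goes into a multiple of $Y_H$. If we
divide the second component by $r$, the matrix ${\sf N}$ becomes $O(|r|)$ at
infinity. A small change $\delta w$ can then enlarge a solution by at most a
factor $O(|r|)\,e^{{\rm const}\,|r\delta w|}$. Hence exponential decay along
$r\to+i\infty$ is preserved, and this property singles out $Y_\infty$. Finally,
${\sf N}$ is real and traceless for real $r$, so the transport respects complex
conjugation and determinants. This proves the claim.

We can now evaluate (\ref{ratio}) at $w\to\infty$. Substituting
$R=\sqrt{(r-q)/\Delta}\;y$ and $z=w(r-r_+)$ in (\ref{radw}), we get
\be
y_{zz}+(p^2+U)y=0,\qquad
p^2=\left(1+\frac\alpha z-\frac{\alpha-\epsilon}{z+2hw}\right)^2
-\frac{\Lambda}{z(z+2hw)} ,
\ee
where
\be
U=\frac1{w^2}\left[\frac{P}{\Delta(r-q)}-\frac{\ell'}2-\frac{\ell^2}4\right],
\qquad \ell=\frac1{r-r_+}+\frac1{r-r_-}-\frac1{r-q} .
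\ee
As $w\to\infty$, the function $z^2(p^2+U)$ converges uniformly on every bounded
complex disc. The limiting equation is
\be \label{whit}
y_{zz}+\left[\left(1+\frac\alpha z\right)^2-\frac{2I}z+\frac1{4z^2}\right]y=0 .
\ee
The normalized Frobenius solution at $z=0$ therefore converges, together with
its derivative, at each fixed $z>0$. Its limit is
\be \label{kummer}
y=z^{1/2-i\alpha}e^{-iz}\,
{}_1F_1\left(\tfrac12-iI;\,1-2i\alpha;\,2iz\right) .
\ee

It remains to exchange the limits $w\to\infty$ and $z\to\infty$. For large real
$z$ we have $p=1+O(1/z)$, $p_z=O(z^{-2})$ and $U=O(z^{-2})$, with constants
independent of $w$. The combinations $y_\pm=y_z\pm ipy$ obey
\be
\frac{dy_\pm}{dz}=\pm ip\,y_\pm+O(z^{-2})\left(|y_+|+|y_-|\right) .
\ee
Consequently $|y_+|/(|y_+|+|y_-|)$ differs by $O(1/z)$ from its limit
$|c_{\rm out}|/(|c_{\rm out}|+|c_{\rm in}|)$. This holds uniformly in $w$, and
also for (\ref{whit}). We may thus read off the ratio from (\ref{kummer}).

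We use the standard expansion
\be
\frac{{}_1F_1(a_1;a_2;x)}{\Gamma(a_2)}\simeq
\frac{e^xx^{a_1-a_2}}{\Gamma(a_1)}+\frac{(-x)^{-a_1}}{\Gamma(a_2-a_1)},\qquad
\arg(\pm x)=\pm\frac\pi2 ,
\ee
and $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$. The result is
\be
\left|\frac{c_{\rm out}}{c_{\rm in}}\right|^2
=\frac{e^{-2\pi\alpha}\cosh\pi I}{\cosh\pi(I-2\alpha)}
=\frac{1+e^{2\pi I}}{e^{4\pi\alpha}+e^{2\pi I}} .
\ee
This is finite, so $c_{\rm in}\neq0$. The final expression for the absorbed
fraction is
\be \label{final}
\cA_m=\frac{e^{4\pi\alpha}-1}{e^{4\pi\alpha}+e^{2\pi I}} ,
\ee
which is (\ref{main}).

Since $I\geq0$, we have $|\cA_m|<1$. By (\ref{packet}), a non-zero incoming
ripple of any shape satisfies
\be \label{total}
-E_{\rm in}<\Delta E<E_{\rm in} .
\ee
If the ripple is made of modes with $0<\omega<m\Omega$, then $\Delta E<0$ and
the black hole loses mass.

\section{Bound on the extracted energy}
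\label{sec:bound}

We now take $m\geq1$ and $0<\omega<m\Omega$. Eq.~(\ref{final}) gives
$0<Z<e^{-2\pi I}$, so we need a lower bound on $I$. It will follow from a
quantity which is monotonic along the trajectory.

In this range $K(r_\pm)<0$, so $K$ has two real zeros, $r_0<r_-$ and $r_1>r_+$.
Define
\be
b=r_1-M>h,\qquad B=b^2-h^2,\qquad N=s+b,\qquad N_0=r_1-r_0=2b+\frac\epsilon w ,
\ee
and $D=wN_0$. Then $K(q)=wN(N-N_0)$. We also need the positive quantities
\be
\beta=b-\frac BN=\frac{bs+h^2}N,\qquad\nu=\frac{2\beta}N ,
\ee
and their values $\beta_0,\nu_0$ at $N=N_0$. Differentiating $K(r_1)=0$, we find
\be
\dot b=-\frac B{N_0},\qquad\dot D=\nu_0D .
\ee
Thus $D$ increases with $w$, and $D/w\to2h$.

Consider the shifted energy
\be
A^2=\frac{(P-\Delta/2N)^2+K^2}{\Delta}=\Lambda-\frac PN+\frac\Delta{4N^2},
\qquad A\geq0 ,
\ee
where $K$ and $\Delta$ are evaluated at $q$. Using (\ref{flow}), (\ref{energy})
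and $K'(q)=-K/N-wN$, we obtain
\be
w\frac d{dw}\left(\Lambda-\frac PN\right)=\nu\Lambda+\frac{\dot bP}{N^2},\qquad
w\frac d{dw}\frac\Delta{4N^2}=-\frac{\nu P}{2N}-\frac{\dot b\Delta}{2N^3} .
\ee
The sum is
\be \label{Adot}
2A\dot A=\nu A^2+\left(P-\frac\Delta{2N}\right)\frac{\beta-B/N_0}{N^2} .
\ee
By the definition of $A$, both $|P-\Delta/2N|$ and $|K|$ are at most $sA$. The
positive numbers $s\beta/N$ and $sB/(NN_0)$ are each at most $\beta$. For the
second one this follows from $B/N_0<b$ and $sb/N<\beta$. The last term in
(\ref{Adot}) is therefore at most $\nu A/2$ in magnitude, and
\be \label{in1}
2\dot A\geq\nu\left(A-\tfrac12\right) .
\ee

Next we compare $\nu$ with $\nu_0$. The bound $|K|\leq sA$ reads
$|N-N_0|\leq(s/N)(A/D)N_0$. If $N\geq N_0$, then $\beta\geq\beta_0$ and
$N\leq N_0(1+A/D)$. If $N<N_0$, then $B/N<b$ gives
\be
\beta_0-\beta=\frac{B(N_0-N)}{NN_0}\leq\frac{Bs}{N^2}\frac AD
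\leq\beta\,\frac AD .
\ee
In both cases $\nu\geq\nu_0/(1+A/D)$. Combining this with (\ref{in1}) and using
$D$ as the independent variable, we get, as long as $A>\frac12$,
\be
\frac{dA}{dD}\geq\frac{A-\frac12}{2(D+A)} .
\ee
So $A$ stays above $\frac12$ if it starts there. The last inequality is
equivalent to the statement that
\be
\Phi=\frac{(A-\frac12)^2}{D+2A-\frac12}
\ee
does not decrease.

At $w=\omega$ we have $K=\omega r^2-a\lambda$, so
$D=2\sqrt{a\omega\lambda}\leq a\omega+\lambda=m$. Also $A\geq\lambda>m/2$,
because $a\Omega<\frac12$. Hence initially $\Phi>(m-1)^2/8m$. At large $w$ we
have $A^2=\Lambda+O(1)$, so $\Phi\to2I$. We conclude that
\be
I>\frac{(m-1)^2}{16m} ,
\ee
which proves (\ref{bound}). The bound is uniform in the spin and in the
frequency.

\section{Nearly extremal black hole}
\label{sec:ext}

We return to $w=\omega$, fix $m\geq1$, and consider the limit
\be \label{lim}
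a\to M,\qquad\omega\to\frac m{2M},\qquad
\frac{m\Omega-\omega}{T_H}\to+\infty .
\ee
For scalar fields this regime was studied by Starobinsky \cite{Sta}. We use a
monodromy argument in the spirit of \cite{CLMR}, which needs no matching of
approximate solutions.

Let ${\sf M}$ be the monodromy matrix of (\ref{sys}) along the circle $|r|=3M$,
traversed counterclockwise from $r=3M$. It is continuous in $(a,\omega)$ up to
$a=M$. The system is real and traceless, so $\det{\sf M}=1$ and
$\bar{\sf M}={\sf M}^{-1}$. In particular its trace is real.

At $a=M$, $\omega=m/2M$, the only singular point of the system inside the circle
is $r=M$. There (\ref{rad}) has a regular singularity with exponents
\be
-\tfrac12\pm i\delta,\qquad\delta=\tfrac12\sqrt{3m^2-1} .
\ee
For nearby parameters ${\sf M}$ therefore has eigenvalues $-e^{-2\pi\delta'}$
and $-e^{2\pi\delta'}$, with real $\delta'\to\delta$. The eigenvectors can be
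taken to be $Y_0$ and $\bar Y_0$.

For $Y\propto Y_0+x\bar Y_0$, define
$\langle Y\rangle=\det({\sf M}Y,\bar Y)/\det(Y,\bar Y)$. This is the first
diagonal element of ${\sf M}$ in the basis $(Y,\bar Y)$. Expanding the
determinants gives
\be \label{x}
|x|^2=\frac{\langle Y\rangle+e^{-2\pi\delta'}}
{\langle Y\rangle+e^{2\pi\delta'}} .
\ee

For $Y_\infty$ we evaluate the numerator of $\langle Y_\infty\rangle$ as
$|r|\to\infty$ along $\arg r=-\pi$. This involves $Y_\infty$ at $\arg r=\pi$ and
the continuation of $\bar Y_\infty$ to $\arg r=-\pi$, where their asymptotic
forms are both valid. The power $r^{-1/2+i\epsilon}$ then gives
$\langle Y_\infty\rangle=-e^{-2\pi\epsilon}$.

For $Y_H$ we use the monodromy ${\sf M}_+$ around $r_+$, which equals
${\rm diag}(e^{2\pi\alpha},e^{-2\pi\alpha})$ in the basis $(Y_H,\bar Y_H)$. The
matrix ${\sf M}_+^{-1}{\sf M}$ is conjugate to the monodromy around $r_-$.
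Taking its trace, we get
\be
e^{-2\pi\alpha}\langle Y_H\rangle
+e^{2\pi\alpha}\left({\rm tr}\,{\sf M}-\langle Y_H\rangle\right)
=2\cosh2\pi(\alpha-\epsilon) .
\ee
In the limit (\ref{lim}) we have $\alpha\to-\infty$ and $\epsilon\to m$, so
$\langle Y_H\rangle\to e^{2\pi m}$. Eq.~(\ref{x}) now gives
\be
|x_H|^2\to\varrho_H=\frac{e^{2\pi m}+e^{-2\pi\delta}}{e^{2\pi m}+e^{2\pi\delta}},
\qquad
|x_\infty|^2\to\varrho_\infty
=\frac{e^{-2\pi\delta}-e^{-2\pi m}}{e^{2\pi\delta}-e^{-2\pi m}} .
\ee

By (\ref{ratio}), the gain is
$Z=(1-|x_H|^2)(1-|x_\infty|^2)/|x_H-x_\infty|^2$. Hence every limiting value of
$Z$ satisfies
\be \label{Zext}
\frac{(1-\varrho_H)(1-\varrho_\infty)}{(\sqrt{\varrho_H}+\sqrt{\varrho_\infty})^2}
\leq Z\leq
\frac{(1-\varrho_H)(1-\varrho_\infty)}{(\sqrt{\varrho_H}-\sqrt{\varrho_\infty})^2} .
\ee
For $m=1$ we have $\varrho_H\approx0.8630$ and
$\varrho_\infty\approx1.164\times10^{-4}$, so that
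\be
0.155<Z<0.163 .
\ee
For $m=2$ the two sides of (\ref{Zext}) are both close to $0.117$. For
comparison, the largest gains of scalar and electromagnetic waves are about
$0.4\%$ and $4.4\%$ \cite{PT}. At large $m$ both sides behave as
$e^{-\pi(2-\sqrt3)m}$. The exponential dependence on $m$ in (\ref{bound}) is
therefore of the right form, though its coefficient is not claimed to be
optimal.

\section{Stability of the wall}
\label{sec:stab}

Amplification can lead to an instability, so we now look for modes with
$R_H\propto R_\infty$, ${\rm Im}\,\omega\geq0$ and $\omega\neq0$, for
$0\leq a<M$. We follow the strategy of varying the spin, as in \cite{HW}.

Real frequencies are already excluded, since $c_{\rm in}\neq0$ for all
$\omega>0$ and all $m$. Negative frequencies follow from the symmetry
$(\omega,m)\to(-\bar\omega,-m)$.

A mode with ${\rm Im}\,\omega>0$ decays exponentially at both ends in the
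variable $x=\int r\,dr/\Delta$. Multiplying (\ref{rad}) by $\bar R$ and
integrating, we find $A_2\omega^2-2A_1\omega+A_0=0$, where
\begin{align}
A_2&=\int\left(r^2+a^2+\frac{2Ma^2}r\right)|R|^2dx,\qquad
A_1=2Mam\int\frac{|R|^2}r\,dx,\nonumber\\
A_0&=\int\left[m^2\left(\frac{2M}r-1\right)|R|^2-|R_x|^2\right]dx .
\end{align}
The coefficients are real, so ${\rm Re}\,\omega=A_1/A_2$ and
$|\omega|^2=A_0/A_2$. For $r\geq r_+$ the bracket in $A_2$ is at least $4M^2$,
while $2M/r-1\leq a^2/r_+^2$. Thus $|\omega|\leq|m|\Omega$. There are no growing
modes if $a=0$ or $m=0$. Otherwise we may take $m\geq1$, and then
${\rm Re}\,\omega>0$ and $|\omega|\leq m/2M$.

We must also show that modes cannot appear through $\omega=0$. Fix $a_0<M$ and
let $0\leq a\leq a_0$. Take the ray $r=te^{i\eta}$ with
$\eta=\pi/2-\arg\omega\in[0,\pi/2]$, along which $R_\infty$ decays
exponentially. On this ray (\ref{rad}) reads $(V_1R_t)_t=V_2R$, with
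\be
V_1=\frac{\Delta e^{-i\eta}}r=t\left[1+O(M/t)\right],\qquad
V_2=-\frac{re^{i\eta}Q}\Delta=\frac{|\omega|^2t^2+m^2}t\left[1+O(M/t)\right] .
\ee
The errors are uniform for $|\omega|\leq m/2M$. Both real parts are therefore
positive for $t\geq t_0$, with $t_0$ independent of $\omega$ and $a$. Multiplying
by $\bar R$ and integrating from any $t_1\geq t_0$ to infinity, we get
\be \label{sign}
{\rm Re}\left(\bar R_\infty\frac\Delta rR_\infty'\right)<0\qquad
\mbox{at } r=t_1e^{i\eta} .
\ee

At $\omega=0$, infinity is a regular singular point with exponents $\pm m$, and
$R_H$ contains the growing power $r^m$. For $a=0$ this follows from $Q<0$. For
$a>0$ it follows because $(\Delta/r)\,{\rm Im}(\bar R_HR_H')=2Mm\Omega\neq0$,
whereas this constant vanishes for the decaying solution. Hence
$\Delta R_H'/(rR_H)\to m$ at large $|r|$, uniformly for $0\leq a\leq a_0$ and
$0\leq\eta\leq\pi/2$. Choose $t_1$ so large that its real part exceeds $m/2$. By
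continuity, the real part at $|r|=t_1$ remains positive for all $|\omega|$ up to
some $\omega_0>0$. Comparison with (\ref{sign}) shows that there is no mode with
$0<|\omega|\leq\omega_0$.

The Wronskian of $R_H$ and $R_\infty$ is holomorphic in $\omega$ inside the half
annulus $\omega_0\leq|\omega|\leq m/M$, ${\rm Im}\,\omega\geq0$. It is continuous
in $(\omega,a)$ up to the boundary, where we have shown that it does not vanish.
By the argument principle the number of its zeros does not depend on $a$, and
this number is zero at $a=0$. Since $a_0<M$ was arbitrary, the equatorial wall
has no growing modes, and no outgoing modes of non-zero real frequency, for any
$0\leq a<M$.

\section{Conclusions}

We determined the direction and the size of the energy flux between a domain
wall and a rotating black hole. At any amplitude and for any brane, the flux is
given by (\ref{gen}). A wall with axial symmetry can only feed the black hole.
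Without this symmetry, small ripples with $0<\omega<m\Omega$ extract energy, in
the amount given by (\ref{packet}) and (\ref{final}). The extracted energy is
always smaller than the energy sent in, but it can exceed $15\%$ of it. The
amplification does not produce unstable modes at any sub-extremal spin.

Apart from section \ref{sec:gen}, these results are of leading order in the
amplitude of the ripple. We have not proved nonlinear stability, nor calculated
the energy absorbed in a collision which strongly deforms the wall. We have also
not found the largest possible gain, which by our results lies between $15.5\%$
and $100\%$. Eq.~(\ref{final}) reduces that question to the study of the
trajectory (\ref{flow}), (\ref{init}).

\begin{thebibliography}{99}

\bibitem{ViSh} A.~Vilenkin and E.~P.~S.~Shellard, {\it Cosmic Strings and Other
Topological Defects}, Cambridge University Press (1994).

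\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. B
{\bf 429} (1998) 263.

\bibitem{St} D.~Stojkovic, {\it Energy flux through the horizon in the black
hole-domain wall systems}, JHEP {\bf 09} (2004) 061.

\bibitem{CFL} M.~Christensen, V.~P.~Frolov and A.~L.~Larsen, Phys. Rev. D
{\bf 58} (1998) 085008.

\bibitem{HII} S.~Higaki, A.~Ishibashi and D.~Ida, {\it Instability of a membrane
intersecting a black hole}, gr-qc/0008063.

\bibitem{FT} A.~Flachi and T.~Tanaka, Phys. Rev. Lett. {\bf 95} (2005) 161302.

\bibitem{FM} F.~Ficek and P.~Mach, {\it Planar domain walls in black hole
spacetimes}, arXiv:1712.06202.

\bibitem{FFS} V.~P.~Frolov, D.~V.~Fursaev and D.~Stojkovic, {\it Interaction of
higher-dimensional rotating black holes with branes}, gr-qc/0403054.

\bibitem{KIT} S.~Kinoshita, T.~Igata and K.~Tanabe, Phys. Rev. D {\bf 94} (2016)
124039; T.~Igata, H.~Ishihara, M.~Tsuchiya and C.-M.~Yoo, arXiv:1806.09837.

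\bibitem{YT} H.~Yoshino and K.~Tanaka, {\it Time evolution of a Nambu-Goto string
coiling around a Kerr black hole}, arXiv:2604.20656.

\bibitem{XLGV} H.~Xing, Y.~Levin, A.~Gruzinov and A.~Vilenkin, {\it Spinning
black holes as cosmic string factories}, arXiv:2011.00654.

\bibitem{Wh} B.~F.~Whiting, J. Math. Phys. {\bf 30} (1989) 1301;
Y.~Shlapentokh-Rothman, arXiv:1302.6902.

\bibitem{Hi} P.~Hintz, {\it Mode stability for the Klein-Gordon equation on
subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.

\bibitem{HIZ} S.~Hollands, A.~Ishibashi and J.~Zahn, {\it Hidden symmetry of
Kerr-deSitter from manifest symmetry of Painlev\'e VI}, arXiv:2608.02259.

\bibitem{CLMR} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, Class.
Quant. Grav. {\bf 30} (2013) 165005.

\bibitem{JM} M.~Jimbo and T.~Miwa, Physica D {\bf 2} (1981) 407.

\bibitem{CN} B.~Carneiro da Cunha and F.~Novaes, {\it Kerr scattering
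coefficients via isomonodromy}, arXiv:1506.06588.

\bibitem{BILT} G.~Bonelli, C.~Iossa, D.~Panea Lichtig and A.~Tanzini,
arXiv:2105.04483.

\bibitem{AK} F.~V.~Andreev and A.~V.~Kitaev, arXiv:1904.06741; O.~Lisovyy,
H.~Nagoya and J.~Roussillon, arXiv:1806.08344.

\bibitem{GV} J.~Garriga and A.~Vilenkin, Phys. Rev. D {\bf 44} (1991) 1007;
J.~Guven, Phys. Rev. D {\bf 48} (1993) 4604.

\bibitem{Ol} F.~W.~J.~Olver, {\it Asymptotics and Special Functions}, Academic
Press (1974), chapter 7.

\bibitem{Sta} A.~A.~Starobinsky, Sov. Phys. JETP {\bf 37} (1973) 28.

\bibitem{PT} W.~H.~Press and S.~A.~Teukolsky, Nature {\bf 238} (1972) 211;
S.~A.~Teukolsky and W.~H.~Press, Astrophys. J. {\bf 193} (1974) 443.

\bibitem{HW} J.~B.~Hartle and D.~C.~Wilkins, Commun. Math. Phys. {\bf 38} (1974)
47.

\end{thebibliography}

\end{document}
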